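\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The local time of the infinitely iterated Brownian motion:\\ sharp regularity and no Ray--Knight theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Konstantopoulos proved that the occupation measure of a composition of $n$ independent Brownian motions converges in law to a random measure whose density $L$ is H\"older continuous of every order below $1/2$. We prove that the densities themselves converge in all these H\"older norms, almost surely under a natural coupling, and that the mean square error is of exact order $2^{-n}$. We find the exact modulus of continuity of $L$, constant included. We then answer in the negative their question of whether $L$ is a diffusion in the space variable: $L$ has a finite quadratic variation, but it has the Markov property at no point and is a semimartingale on no interval.
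\end{abstract}

\noindent{\footnotesize {\small\em AMS subject classifications.} Primary 60J65, 60J55; secondary 60G17, 60G57, 60H05.}

\section{Introduction}

Let $B_1,B_2,\dots$ be independent Brownian motions indexed by $\R$ and vanishing at $0$. Put $W_n=B_n\circ\cdots\circ B_1$, and let $\mu_n$ be the image under $W_n$ of Lebesgue measure on $[0,1]$. The process $W_2$ is the iterated Brownian motion of Burdzy \cite{Bur93}. For level sets and local times of a fixed number of iterations, see \cite{BK95,CCFR96,Xia98}.

Curien and Konstantopoulos \cite{CK14} let $n$ go to infinity. Their main theorem states that $\mu_n$ converges in distribution, for the vague topology, to a random probability measure $\mu_\infty$, and that $\mu_\infty$ has a compactly supported density which is H\"older continuous of every order $\alpha<1/2$. They asked whether this density can be described as a diffusion, as Brownian local time is by the Ray--Knight theorems. Casse and Marckert \cite{CM16} later described the limiting finite-dimensional laws and treated stable and reflected processes. Kiss and Solecki \cite{KS20} and Casse and Curien \cite{CC21} studied a random continuum built from the same Brownian motions. To our knowledge, the statement of \cite{CK14} on the density has not been improved, and their question has remained open.

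For a two-sided Brownian motion $B$, let $\ell^x(\dd t)$ be its local time measure at level $x$, normalized as an occupation density. For a bounded Borel function $w$ with compact support, set
\[
\cL w(x):=\int_\R w(t)\,\ell^x(\dd t).
\]
This is the density of the image of $w(t)\dd t$ under $B$. It is continuous if $w$ is piecewise continuous. We write $\cL_i$ for the operator attached to $B_i$ and define
\[
L_n:=\cL_1\cL_2\cdots\cL_n\one_{[0,1]} .
\]
Thus $L_n$ is the occupation density of $B_1\circ\cdots\circ B_n$, and $L_n(x)\dd x$ has the law of $\mu_n$. Reversing the order of composition is the usual device for iterated random functions \cite{DF99}, and is also used in \cite{KS20}. Let $\|w\|_{C^\alpha}=\sup|w|+\sup_{x\ne y}|w(x)-w(y)|/|x-y|^\alpha$.

\begin{theorem}\label{main}
There is a random continuous probability density $L$ with compact support such that $L(x)\dd x$ has the law of $\mu_\infty$ and the following hold.
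\begin{enumerate}
\item[(i)] For every $\alpha\in(0,1/2)$, $L_n\to L$ almost surely in $C^\alpha$, and
\[
0<\liminf_{n\to\infty}2^nE\|L_n-L\|_{C^\alpha}^2\le\limsup_{n\to\infty}2^nE\|L_n-L\|_{C^\alpha}^2<\infty .
\]
In particular the density of $\mu_n$ converges in distribution in $C^\alpha$.
\item[(ii)] We have $L=\cL_1g$, where $g$ is a copy of $L$ independent of $B_1$. Put $Q=\cL_1(g^2)$. Almost surely, for every compact interval $J$ of positive length,
\[
\lim_{h\downarrow0}\ \sup_{x,y\in J,\ |x-y|\le h}\frac{|L(x)-L(y)|}{\sqrt{2h\log(1/h)}}=2\max_J\sqrt Q .
\]
\end{enumerate}
\end{theorem}

Since $Q$ and $L$ have the same zeros, $L$ is not $1/2$-H\"older on any interval where it does not vanish identically. So the range of $\alpha$ in (i) is optimal. Part (ii) is the analogue of the modulus of McKean \cite{McK62} and Ray \cite{Ray63} for $L_1$.

We shall also see that $L$ has quadratic variation $4Q(x)\dd x$. One might then expect $L$ to be a semimartingale, as $L_1$ is by a theorem of Perkins \cite{Per82}. This is false.

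\begin{theorem}\label{noRK}
\begin{enumerate}
\item[(i)] There is no $x\in\R$ for which $(L(y))_{y\le x}$ and $(L(y))_{y\ge x}$ are conditionally independent given $L(x)$.
\item[(ii)] There is no interval $[a,b]$, $a<b$, and no filtration in which $(L(x))_{a\le x\le b}$ is a semimartingale.
\end{enumerate}
\end{theorem}

Another Brownian functional that unexpectedly fails to be a semimartingale was found by Rogers and Walsh \cite{RW94}. There the obstruction is a term of nonzero $4/3$-variation. The mechanism here is different. By taking covariations repeatedly, one can read every $\cL_1(g^k)(x)$ from the germ of $L$ on either side of $x$. A certain \emph{linear} functional of $\ell^x$ turns out to be a limit of \emph{quadratic} functionals of these data. The difference is small, but its covariation with $L$ is not, because differentiating a square produces a factor $2$. This is impossible for a process that is a semimartingale in both directions, and $L$ has a reflection symmetry that turns one direction into the other.

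Section \ref{weighted} studies the operator $\cL$ acting on a deterministic weight. Theorem \ref{main} is proved in Section \ref{convergence} and Theorem \ref{noRK} in Section \ref{RK}. Section \ref{comments} contains comments and open questions.

\section{Weighted local times}\label{weighted}

In this section $w$ is deterministic, bounded and supported in $[-R,R]$, with $R\ge1$. We write $\|\cdot\|_q$ for the norm of $\mathbb L^q(\dd x)$ and $\Delta_hF(x)=F(x+h)-F(x)$. We use the classical fact that
\[
\Lambda:=1+\sup_z\ell^z([-R,R])\qquad\text{and}\qquad R':=1+\max_{|t|\le R}|B(t)|
\]
have $\mathbb L^p(P)$ norms at most $C_p\sqrt R$. The function $\cL w$ is supported in $[-R',R']$. A stochastic integral over $[-R,R]$ means the sum of the It\^o integrals along the two halves of $B$. Running one half after the other makes it the terminal value of a continuous martingale.

\subsection{Moment estimates}

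Let $p_u$ be the heat kernel and let $\rho(\dd u)=(2\pi u^3)^{-1/2}e^{-1/(2u)}\dd u$ be the law of the hitting time of $1$. Suppose for a moment that $B$ starts from $0$ at time $t_0$ and that $w$ vanishes before $t_0$. Then
\begin{equation}\label{CO}
\cL w(x)=V(x)+\int_{t_0}^\infty U(t,x-B(t))\,\dd B(t),
\end{equation}
where
\begin{equation}\label{UV}
V(x)=\int_0^\infty w(t_0+u)p_u(x)\,\dd u,\qquad U(t,y)=\sgn(y)\int w(t+y^2u)\,\rho(\dd u).
\end{equation}
This is the Clark--Ocone formula, whose use for increments of local times goes back at least to \cite{HN09}. Indeed, the conditional expectation of $\cL w(x)$ at time $t$ is $\int_{t_0}^tw\,\dd\ell^x+\int_0^\infty w(t+u)p_u(x-B(t))\dd u$, and $u\mapsto|p_u'(y)|$ is the density of the hitting time of $|y|$. For indicators of intervals \eqref{CO} follows from the It\^o--Tanaka formula, and the general case follows by a monotone class argument.

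We have $|U|\le\|w\|_\infty$, and $V$ is $\|w\|_\infty$-Lipschitz. Differentiating the hitting density gives, for $y\neq0$,
\begin{equation}\label{dU}
|\partial_yU(t,y)|\le\frac1{|y|}\int|w(t+y^2u)-w(t)|\,|1-1/u|\,\rho(\dd u).
\end{equation}

\begin{lemma}\label{moments}
The following hold with constants that do not depend on $w$, $R$, $x$ or $h\in(0,1]$.
\begin{enumerate}
\item[(a)] For every integer $q\ge2$, $E\|\cL w\|_q^q\le C_q\sqrt R\,\|w\|_2^q$.
\item[(b)] For every $p\ge2$, $\|\Delta_h\cL w(x)\|_{\mathbb L^p(P)}\le C_pR^{1/4}h^{1/2}\|w\|_\infty$.
\item[(c)] For every $\alpha<1/2$ there is an integer $q\ge4$ such that $E\|\cL w\|_{C^\alpha}^2\le C_\alpha R^2\|w\|_q^2$ for all piecewise continuous $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k(u)=u^{-1/2}\one_{(0,2R)}(u)$. By Kac's moment formula,
\[
E\|\cL w\|_q^q\le q!\int\prod_{i=1}^q|w(t_i)|\prod_{i=2}^qk(t_i-t_{i-1})\,\dd t_1\cdots\dd t_q=q!\,\|F_q\|_1,
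\]
where $F_1=|w|$ and $F_{j+1}=|w|\,(k*F_j)$. Put $\delta=1/(2q-2)$ and $1/r_j=1/2+(j-1)\delta$, so that $r_q=1$. The norm of $k$ in $\mathbb L^{1/(1/2+\delta)}$ is $CR^\delta$. The inequalities of Young and H\"older then give $\|F_{j+1}\|_{r_{j+1}}\le CR^\delta\|w\|_2\|F_j\|_{r_j}$, and (a) follows.

(b) Apply \eqref{CO} to each half of $B$. By \eqref{dU}, $|U(t,y+h)-U(t,y)|\le C\|w\|_\infty\min(1,h/|y|)$. By the occupation formula, the martingale part of $\Delta_h\cL w(x)$ has bracket at most $C\|w\|_\infty^2h\Lambda$. We conclude by the Burkholder--Davis--Gundy inequality.

(c) Since $\Delta_h\cL w(x)=0$ for $|x|>R'+1$, (b) and the Cauchy--Schwarz inequality bound the norm of $\Delta_h\cL w$ in $\mathbb L^q(\dd x\otimes P)$ by $CRh^{1/2}\|w\|_\infty$. Suppose $\|w\|_q=1$ and split $w$ according to whether $|w|\le h^{-1/q}$ or not. The second part has $\mathbb L^2$ norm at most $h^{1/2-1/q}$. Using the bound just obtained for the first part and (a) for the second, we get
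\[
\|\Delta_h\cL w\|_{\mathbb L^q(\dd x\otimes P)}\le CRh^{1/2-1/q}.
\]
Also $\|\cL w\|_{\mathbb L^q(\dd x\otimes P)}\le CR$ by (a). Hence the norm of $\cL w$ in the Sobolev space $W^{s,q}(\R)$, $s=1/2-2/q$, has $q$-th moment at most $(CR)^q$. This space embeds in $C^{1/2-3/q}$, so it suffices to take $q$ large.
\end{proof}

\subsection{Covariation and modulus of continuity}

From now on $w$ is real and belongs to $C^{1/3}$. For $x<y$ set
\[
N(x,y):=2\int w(t)\one_{\{x<B(t)\le y\}}\,\dd B(t).
\]
The corresponding martingale has total bracket $4\int_x^y\cL(w^2)(z)\,\dd z$, and martingales attached to disjoint intervals are orthogonal. For $p\ge2$ and $h\le1$ we claim that, uniformly in $x$,
\begin{equation}\label{tanaka}
\|\Delta_h\cL w(x)-N(x,x+h)\|_{\mathbb L^p(P)}\le Ch^{2/3}.
\end{equation}
Indeed, $\rho$ has a finite moment of order $1/3$. So by \eqref{UV} and \eqref{dU}, the function $y\mapsto U(t,y)-\sgn(y)w(t)$ is $O(|y|^{2/3})$ with derivative $O(|y|^{-1/3})$. It is therefore $2/3$-H\"older, uniformly in $t$. In \eqref{CO} the term $\sgn(y)w(t)$ produces $N(x,x+h)$, and \eqref{tanaka} follows.

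\begin{proposition}\label{covariation}
Let $w,w'\in C^{1/3}$ have compact support. Almost surely, as $h\to0$ along the powers of $2$, the measures $h^{-1}\Delta_h\cL w(x)\,\Delta_h\cL w'(x)\,\dd x$ have bounded total variation and converge weakly to $4\cL(ww')(x)\,\dd x$.
\end{proposition}

\begin{proof}
By polarization we may take $w=w'$. The measures are then positive and carried by a fixed compact set, so it suffices to test them on each rational interval $J$. By \eqref{tanaka}, replacing $\Delta_h\cL w(x)$ by $N(x,x+h)$ costs $O(h^{1/6})$ in $\mathbb L^1(P)$. The variable
\[
Y(x)=N(x,x+h)^2-4\int_x^{x+h}\cL(w^2)(z)\,\dd z
\]
has $\mathbb L^2(P)$ norm $O(h)$. It is a stochastic integral whose integrand vanishes unless $B(t)\in(x,x+h]$, so $Y(x)$ and $Y(x')$ are orthogonal for $|x-x'|>h$. Thus $h^{-1}\int_JY$ is $O(h^{1/2})$ in $\mathbb L^2(P)$. We conclude by the Borel--Cantelli lemma and the continuity of $\cL(w^2)$.
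\end{proof}

Write $[H,F]:=\lim h^{-1}\int\Delta_hH\,\Delta_hF\,\dd x$, along the powers of $2$, when the limit exists. Suppose that $H(x)=\Phi(x,\cL w_1(x),\dots,\cL w_d(x))$, where $\Phi(x,z)$ is $C^1$ and vanishes for large $|x|$, and the $w_j$ are as in Proposition \ref{covariation}. That proposition and Taylor's formula give the chain rule
\begin{equation}\label{chain}
[H,\cL w]=4\sum_{j=1}^d\int\partial_{z_j}\Phi(x,\cL w_1(x),\dots,\cL w_d(x))\,\cL(w_jw)(x)\,\dd x\qquad\text{a.s.}
\end{equation}

\begin{proposition}\label{modulus}
Almost surely, for every compact interval $J$ of positive length,
\[
\lim_{h\downarrow0}\ \sup_{x,y\in J,\ |x-y|\le h}\frac{|\cL w(x)-\cL w(y)|}{\sqrt{2h\log(1/h)}}=2\max_J\sqrt{\cL(w^2)} .
\]
\end{proposition}

\begin{proof}
By \eqref{tanaka} and Kolmogorov's criterion, the $N(x,y)$ are, up to modification, the increments of a process that differs from $\cL w$ by a locally $3/5$-H\"older function. We may therefore work with $N$. Since $\cL(w^2)$ is continuous, it is enough to prove the following two bounds for fixed rational $J$, $\sigma>0$ and $K>1$.

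\emph{On the event $A=\{4\cL(w^2)\le\sigma^2\text{ on }J\}$, the upper limit is at most $\sigma$.} The exponential martingale inequality gives, for $x<y$ in $J$,
\[
P(A,\ |N(x,y)|\ge z)\le2\exp\big(-z^2/(2\sigma^2(y-x))\big).
\]
The chaining proof of the upper half of L\'evy's modulus \cite[Theorem I.2.7]{RY99} uses only this bound and continuity, so it applies on $A$.

\emph{On the event $\{\sigma^2\le4\cL(w^2)\le K\sigma^2\text{ on }J\}$, the lower limit is at least $\sigma$.} Cut $J$ into $n$ intervals of length $h=|J|/n$. By Knight's theorem \cite[Section V.1]{RY99}, the $n$ corresponding martingales are time changes of independent Brownian motions. On our event, the largest of the $n$ increments is therefore at least $\sigma\sqrt h\max_{j\le n}\min_{[1,K]}\beta_j$, with $\beta_1,\dots,\beta_n$ independent standard Brownian motions. Take $z=(1-\varepsilon)\sqrt{2\log n}$ with $0<\varepsilon<1$. For large $n$,
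\[
P\big(\min_{[1,K]}\beta_1\ge z\big)\ge c_KP(\beta_1(1)\ge z+1)\ge n^{\varepsilon-1}.
\]
So the maximum is less than $z$ with probability at most $\exp(-n^\varepsilon)$. The Borel--Cantelli lemma and monotonicity in $h$ finish the proof.
\end{proof}

We will also need the limit law of a single increment. For unweighted local times this is due to Yor \cite{Yor83}.

\begin{lemma}\label{stable}
For $x\in\R$, $u,u'\ge0$ and any bounded random variable $Y$,
\[
E\Big[Y\exp\Big(\ii\xi\big(\cL w(x+u/\xi^2)-\cL w(x+u'/\xi^2)\big)\Big)\Big]\xrightarrow[\xi\to\infty]{}E\Big[Y\exp\big(-2|u-u'|\,\cL(w^2)(x)\big)\Big].
\]
\end{lemma}

\begin{proof}
Say $u'<u$. By \eqref{tanaka} we may replace the phase by $N^\xi=\xi N(x+u'/\xi^2,x+u/\xi^2)$. The total bracket of this martingale tends to $4(u-u')\cL(w^2)(x)$, and its covariation with $B$ has expected total variation $O(1/\xi)$. Stop it when its bracket reaches $K$. Then $\mathcal E=\exp(\ii N^\xi+\frac12\langle N^\xi\rangle)$ is a bounded martingale, and $E[Y\mathcal E_\infty]\to E[Y]$ whenever $Y=E[Y]+\int k\,\dd B$ with $k$ bounded. Such variables are dense, so $\mathcal E_\infty\to1$ weakly. Multiply by $\exp(-\frac12\langle N^\xi\rangle_\infty)$, which converges almost surely, and let $K\to\infty$.
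\end{proof}

\section{Convergence of the local times}\label{convergence}

Let $\rad(w)$ be the least $R\ge1$ such that $w$ is supported in $[-R,R]$, and put
\[
I_\gamma(w)=\iint\frac{w(s)w(t)}{|s-t|^\gamma}\,\dd s\,\dd t,\qquad I(w)=\iint w(s)w(t)\log\frac1{|s-t|}\,\dd s\,\dd t .
\]
The rate $2^{-n}$ comes from the fact that each Brownian motion halves the exponent $\gamma$.

\begin{proposition}\label{contraction}
Let $v$ be a random real piecewise continuous bounded function, independent of the $B_i$, with $E[\rad(v)^k\|v\|_2^2]<\infty$ for all $k$. Put $v_n=\cL_n\cdots\cL_1v$. Then $\sup_nE[\rad(v_n)^k\|v_n\|_2^2]<\infty$ for all $k$. If moreover $\int v=0$ almost surely, then
\[
2^nE\|v_n\|_2^2\to E[I(v)]\qquad\text{and}\qquad E\|v_n\|_1^2+E\|v_n\|_{C^\alpha}^2=O(2^{-n})\quad\text{for }\alpha<1/2 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal N$ be a standard normal variable. For deterministic $w$ and $0<\gamma<1$,
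\[
E\|\cL w\|_2^2=(2\pi)^{-1/2}I_{1/2}(w),\qquad E[I_\gamma(\cL w)]=E[|\mathcal N|^{-\gamma}]\,I_{\gamma/2}(w).
\]
Hence
\[
E\|v_n\|_2^2=c_nE[I_{2^{-n}}(v)],\qquad c_n=(2\pi)^{-1/2}\prod_{i=1}^{n-1}E[|\mathcal N|^{-2^{-i}}].
\]
An independent exponential variable $X$ of parameter $2$ has the same law as $\sqrt X|\mathcal N|$, and $E[X^{-1/2}]=\sqrt{2\pi}$. So the product telescopes, and $c_n=1/E[X^{-2^{-n}}]\to1$.

For $\gamma\le1/2$ we have $|I_\gamma(v)|\le C\rad(v)\|v\|_2^2$, so $E\|v_n\|_2^2$ is bounded. If $\int v=0$, we may replace the kernel of $I_\gamma$ by $|s-t|^{-\gamma}-1$. Since
\[
\gamma^{-1}\big||u|^{-\gamma}-1\big|\le\big|\log|u|\big|\max(1,|u|^{-1/2}),
\]
dominated convergence gives $2^nE\|v_n\|_2^2\to E[I(v)]$.

We now bring in the supports. Let $R=\rad(w)$. Lemma \ref{moments}(a), H\"older's inequality and $\rad(\cL w)\le R'$ give, for integers $q\ge4$,
\begin{equation}\label{onestep}
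E[\rad(\cL w)^k\|\cL w\|_q^2]\le CR^{k/2+1/q}\|w\|_2^2 .
\end{equation}
Take $q=4$ and use $\|u\|_2^2\le(2\rad(u))^{1/2}\|u\|_4^2$. For $k\ge2$ this gives
\[
E[\rad(\cL w)^k\|\cL w\|_2^2]\le CR^{(k+1)/2}\|w\|_2^2\le\big(\tfrac14R^k+C'\big)\|w\|_2^2 .
\]
So $a_n=E[\rad(v_n)^k\|v_n\|_2^2]$ satisfies $a_n\le\frac14a_{n-1}+C'E\|v_{n-1}\|_2^2$. It is therefore bounded, and it is $O(2^{-n})$ if $\int v=0$. This also bounds $E\|v_n\|_1^2$. Finally, Lemma \ref{moments}(c) and \eqref{onestep} give
\[
E\|v_n\|_{C^\alpha}^2\le CE[\rad(v_{n-1})^2\|v_{n-1}\|_q^2]\le C'E[\rad(v_{n-2})^2\|v_{n-2}\|_2^2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The difference $L_{n+1}-L_n$ has the law of $v_n$ when $v$ is an independent copy of $L_1-\one_{[0,1]}$. By Proposition \ref{contraction}, $L_n$ converges in $C^\alpha$ and in $\mathbb L^1$, almost surely and in mean square, to a probability density $L$. By \cite{CK14}, $L(x)\dd x$ has the law of $\mu_\infty$.

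Apply the first assertion of the proposition to $v=\one_{[0,1]}$. By Fatou's lemma, $E[\rad(L)^k\|L\|_2^2]<\infty$ for all $k$. A probability density $u$ satisfies $2\rad(u)\|u\|_2^2\ge1$, so the moments of $\rad(L_n)$ are bounded and those of $\rad(L)$ are finite.

Let $L^{(n)}=\lim_m\cL_{n+1}\cdots\cL_m\one_{[0,1]}$. It is a copy of $L$ independent of $B_1,\dots,B_n$. The convergence defining it is uniform and the supports are tight, so we can pass to the limit under $\cL_n$. This gives $L^{(n-1)}=\cL_nL^{(n)}$, and hence
\[
L-L_n=\cL_1\cdots\cL_n\big(L^{(n)}-\one_{[0,1]}\big).
\]
Proposition \ref{contraction} now yields the upper bound in (i), together with
\begin{equation}\label{exactrate}
2^nE\|L_n-L\|_2^2\longrightarrow E[I(L-\one_{[0,1]})].
\end{equation}
The limit is positive, because the logarithmic energy is positive definite on compactly supported functions of zero integral. The lower bound in (i) follows from $(E\|u\|_2^2)^2\le E\|u\|_\infty^2\,E\|u\|_1^2$ with $u=L_n-L$. Part (ii) is Proposition \ref{modulus}, applied conditionally on $g=L^{(1)}$.
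\end{proof}

\section{Failure of the Ray--Knight property}\label{RK}

We use the last two steps of the iteration. With $g=L^{(1)}$ and $f=L^{(2)}$,
\[
L=\cL_1g,\qquad g=\cL_2f,
\]
where $f,B_2,B_1$ are independent. Almost surely $f$ and $g$ are nonnegative, compactly supported and in $C^{1/3}$. The results of Section \ref{weighted} will be applied to $\cL_1$ conditionally on $(f,B_2)$, and to $\cL_2$ conditionally on $f$.

\subsection{The germ of $L$}

Put $M_k=\cL_1(g^k)$, so that $M_1=L$ and $M_2=Q$. Let $\mathcal G_x$ be the $\sigma$-field generated by the $M_k(x)$, $k\ge1$, and the null sets.

\begin{lemma}\label{germ}
Let $\varepsilon>0$. Up to null sets, $\mathcal G_x$ is contained both in $\sigma(L(y):x-\varepsilon\le y\le x)$ and in $\sigma(L(y):x\le y\le x+\varepsilon)$. If $F$ is continuous and vanishes near $0$, then $\cL_1(F(g))(x)$ is $\mathcal G_x$-measurable.
\end{lemma}

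\begin{proof}
By Proposition \ref{covariation}, the covariation of $M_k$ and $L$ is $4M_{k+1}(y)\dd y$. By induction and continuity, the restriction of $L$ to a compact interval determines that of every $M_k$, endpoints included. For the second assertion, approximate $F(z)/z$ locally uniformly by polynomials.
\end{proof}

\subsection{Flipping excursions}

The next lemma gives Fourier decay for weighted local times. Its proof randomizes the signs of small excursions. This keeps the time parametrization intact, which matters because the weights are rough.

\begin{lemma}\label{flip}
Let $w:\R\to\R^d$ be deterministic and supported in $[-R,R]$, with $\|w\|_{C^{1/3}}\le R$. Put $X=\cL w$. Let $\chi\in C_c^\infty(\R^d)$, let $\theta$ be a unit vector, and let $a_0>0$ be such that, almost surely, for all $x$,
\[
\chi(X(x))\ne0\quad\Longrightarrow\quad\cL((\theta\cdot w)^2)(x)\ge a_0/\Lambda .
\]
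Then for every $k$ there is $C=C(k,d,R,\chi,a_0)$ such that, for $\xi\ge1$, $0<h\le1$ and $x'\le x-h$,
\[
E\Big|E\big[\chi(X(x))e^{\ii\xi\theta\cdot X(x)}\,\big|\,X(x')\big]\Big|\le C(\xi^2h)^{-k}.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda=\xi^2h$ is large. Fix $K\ge1$ such that It\^o's measure charges the excursions with height less than $2$, duration at most $K$, and local time at height $1$ in $[1/K,K]$. Put
\[
r=\min\big(h/3,\,1/(2KR\xi)\big),\qquad y=x-r .
\]
Since $\xi\ge\lambda^{1/2}$, we have $r\le\lambda^{-1/2}$ and $\xi^2r\ge c_1\lambda^{1/2}$, with $c_1>0$ depending only on $R$.

Call an excursion of $|B-y|$ \emph{good} if it has height less than $2r$, duration at most $Kr^2$, and local time at height $r$ in $[r/K,Kr]$. By scaling, good excursions occur at rate $c_0/r$ per unit of $\ell^y$, with $0<c_0<\infty$. Let $\mathcal H$ be generated by $|B-y|$ and by the sign of $B-y$ outside the good excursions. Given $\mathcal H$, the signs of the good excursions are independent and fair. Since $x'\le y-2r$, the variable $X(x')$ is $\mathcal H$-measurable. So it suffices to prove the bound with conditioning on $\mathcal H$.

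Write $\chi(z)=\int\widehat\chi(\eta)e^{\ii\eta\cdot z}\dd\eta$. The range $|\eta|>\sqrt\xi$ contributes $O(\lambda^{-k})$. Fix $|\eta|\le\sqrt\xi$. A good excursion $\mathbf e$ contributes $0$ to $(\xi\theta+\eta)\cdot X(x)$ if it points downwards, and an $\mathcal H$-measurable amount $z_{\mathbf e}$ if it points upwards. Let $t_{\mathbf e}$ be the endpoint of its time interval that is closer to $0$. Throughout that interval, $(\xi\theta+\eta)\cdot w$ differs from $\xi\theta\cdot w(t_{\mathbf e})$ by at most
\[
\xi R(Kr^2)^{1/3}+R\sqrt\xi\le\xi\varepsilon,\qquad\text{where }\varepsilon:=2KR\lambda^{-1/4}.
\]
With $v=(|\theta\cdot w|-\varepsilon)^+$, it follows that $\xi rv(t_{\mathbf e})/K\le|z_{\mathbf e}|\le1$. Therefore
\[
\Big|E\big[e^{\ii(\xi\theta+\eta)\cdot X(x)}\,\big|\,\mathcal H\big]\Big|=\prod_{\mathbf e}|\cos(z_{\mathbf e}/2)|\le e^{-\Theta},\qquad\Theta=\sum_{\mathbf e}\vartheta(t_{\mathbf e}),\quad\vartheta=\frac{(\xi rv)^2}{8K^2}\le1 .
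\]
The exponential supermartingale of the excursion point process, applied to each half of $B$, gives
\[
E\exp\Big(-\Theta+\frac{c_0}r\int(1-e^{-\vartheta})\,\dd\ell^y\Big)\le1 .
\]
Let $G=\{\cL(v^2)(y)\ge\lambda^{-1/8}\}$, which belongs to $\mathcal H$. As $1-e^{-\vartheta}\ge\vartheta/2$, we obtain
\[
E[e^{-\Theta}\one_G]\le\exp(-c_2\xi^2r\lambda^{-1/8})\le\exp(-c_1c_2\lambda^{3/8}).
\]

It remains to bound the probability that $G$ fails while $\chi(X(x))\ne0$. Put $w_*=(\theta\cdot w)^2$, so that $w_*\le2v^2+2\varepsilon^2$. On that event,
\[
a_0/\Lambda\le\cL w_*(x)\le|\cL w_*(x)-\cL w_*(y)|+2\lambda^{-1/8}+2\varepsilon^2\Lambda .
\]
For large $\lambda$ this forces $\Lambda>\lambda^{1/16}$ or $|\cL w_*(x)-\cL w_*(y)|\ge\frac12a_0\lambda^{-1/16}$. The variable $\Lambda$ has all moments. By Lemma \ref{moments}(b), the increment is $O(\lambda^{-1/4})$ in every $\mathbb L^p(P)$. So both events have probability $O(\lambda^{-k})$.
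\end{proof}

\begin{proof}[Proof of Theorem \ref{noRK}(i)]
Suppose that conditional independence holds at $x$. By Lemma \ref{germ}, $Q(x)$ is then conditionally independent of itself given $L(x)$, so it is a Borel function of $L(x)$. Thus $(L(x),Q(x))$ is carried by a Lebesgue-null subset of $\R^2$.

Condition on $g$ and take $w=(g,g^2,g^3,g^4)$, so that $X=(M_1,\dots,M_4)$. Let
\[
O=\{m\in\R^4:m_2>0,\ m_2m_4>m_3^2\}
\]
and let $\chi\in C_c^\infty(O)$ be nonnegative. For a unit vector $\theta=(\theta_1,\theta_2,0,0)$ we have
\[
\cL_1((\theta\cdot w)^2)=\theta_1^2M_2+2\theta_1\theta_2M_3+\theta_2^2M_4 .
\]
When $\chi(X)\ne0$, this is bounded below uniformly in $\theta$. By Lemma \ref{flip} with $h=1$, the conditional law of $(L(x),Q(x))$ weighted by $\chi(X(x))$ has a rapidly decreasing Fourier transform. It is thus absolutely continuous. As it is carried by a null set, it vanishes, and so $P(X(x)\in O)=0$.

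On the other hand, there are two disjoint time intervals on which $g$ is positive and has disjoint ranges. With positive probability $B_1$ crosses the level $x$ during both. On this event $\ell^x$ almost surely charges both intervals, and the strict Cauchy--Schwarz inequality gives $X(x)\in O$. This is a contradiction.
\end{proof}

\subsection{A linear functional as a limit of quadratic ones}

Let $\widetilde Q=\cL_2(f^2)$. For a real function $\chi\in C_c^\infty((0,\infty))$ and $\xi\ge1$, define
\[
w_\xi=\chi(g)e^{\ii\xi g},\qquad\psi=\chi(g)^2\,\widetilde Q^{-1/2}.
\]
The function $\widetilde Q$ is in $C^{1/3}$ and is positive wherever $g$ is. So $w_\xi$ and $\psi$ are compactly supported and in $C^{1/3}$.

\begin{proposition}\label{key}
There are deterministic finite convex combinations
\[
S_n=\sum_j\alpha_{n,j}\,\xi_j|\cL_1w_{\xi_j}|^2,\qquad\Gamma_n=\sum_j\alpha_{n,j}\,\xi_j\Re\big(\overline{\cL_1w_{\xi_j}}\ \cL_1(gw_{\xi_j})\big)
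\]
such that $\|S_n-\cL_1\psi\|_{3/2}+\|\Gamma_n-\cL_1(g\psi)\|_{3/2}\to0$ in probability.
\end{proposition}

\begin{proof}
Fix $R\ge1$. Multiply $w_\xi$ and $\psi$ by $\one_{[-R,R]}$ and by the indicator of the event $\{\rad(f)\le R,\ \|f\|_{C^{1/3}}\le R\}$, keeping the same names. We will show that, for every $\chi$,
\begin{equation}\label{weak}
\xi|\cL_1w_\xi|^2\xrightarrow[\xi\to\infty]{}\cL_1\psi\qquad\text{weakly in }\mathbb L^{3/2}(\dd x\otimes P).
\end{equation}
This is enough. Applying \eqref{weak} to the functions $(1\pm z)\chi(z)$ and subtracting, we see that $\xi\Re(\overline{\cL_1w_\xi}\,\cL_1(gw_\xi))$ converges weakly to $\cL_1(g\psi)$. Mazur's lemma, applied to the pair, gives convex combinations that converge in norm. The truncation has no effect on an event whose probability tends to $1$ as $R\to\infty$, so a diagonal choice gives the proposition.

Replacing $B_1$ by $B=B_1-B_1(-R)$ translates $x$ by a random amount. This preserves $\dd x\otimes P$, so it does not affect \eqref{weak}. We may thus apply \eqref{CO} with $t_0=-R$ and $w=w_\xi$, in the filtration of $B$ enlarged by $(f,B_2)$. Write
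\[
Z_t(x)=V(x)+\int_{-R}^tU(s,x-B(s))\,\dd B(s),\qquad A(x)=\int_{-R}^R|U(t,x-B(t))|^2\,\dd t .
\]
Then $Z_R=\cL w_\xi$, and It\^o's formula gives
\begin{equation}\label{ito}
|Z_R(x)|^2=|V(x)|^2+A(x)+2\Re\int_{-R}^R\overline{Z_t(x)}\,U(t,x-B(t))\,\dd B(t).
\end{equation}
In the rest of the proof, $\mathbb L^p$ means $\mathbb L^p(\dd x\otimes P)$, and constants depend on $R$ and $\chi$.

\emph{Step 1: bounds.} Apply Lemma \ref{flip} to $B_2$ with $d=1$ and $w=f$. Its hypothesis holds because $g^2\le\Lambda\widetilde Q$ by the Cauchy--Schwarz inequality. We get, for all $s,t$,
\begin{equation}\label{twopoint}
\big|E[w_\xi(t)\overline{w_\xi(s)}]\big|\le C(1+\xi^2|t-s|)^{-2}.
\end{equation}
Since $\rho$ has a bounded density, \eqref{UV} and \eqref{twopoint} imply
\begin{equation}\label{Ubound}
E|U(t,y)|^2\le C\min(1,|\xi y|^{-2}).
\end{equation}
They also imply $E|V(x)|^2\le C\xi^{-2}\int_0^{2R}p_u(x)^2\dd u$. As $V$ is bounded, it follows that $\|V\|_{\mathbb L^3}\le C\xi^{-2/3}$.

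As $U$ is bounded, \eqref{Ubound} gives $(E|U(t,y)|^3)^{2/3}\le C\kappa(\xi y)$, where $\kappa(y)=\min(1,|y|^{-4/3})$ is integrable. The field $U$ is independent of $B$. So Minkowski's inequality and the occupation formula give
\[
E[A(x)^{3/2}\mid B]^{2/3}\le C\int\kappa(\xi(x-z))\,\ell^z([-R,R])\,\dd z .
\]
By Young's inequality, $\|A\|_{\mathbb L^{3/2}}\le C/\xi$. By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{Zbound}
\big\|\sup_t|Z_t|\big\|_{\mathbb L^3}\le C\xi^{-1/2}.
\end{equation}
Thus each term of \eqref{ito}, multiplied by $\xi$, is bounded in $\mathbb L^{3/2}$, and $\xi|V|^2$ tends to $0$ in norm.

It suffices to test the other two terms against products $\varphi(x)Y$, where $\varphi$ is continuous with compact support, and $Y$ is a bounded function of $(f,B_2)$ times a smooth compactly supported function of finitely many values of $B$. Such a $Y$ can be written as $Y_0+\int k_t\,\dd B(t)$, with $Y_0$ a function of $(f,B_2)$ and $k$ bounded.

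\emph{Step 2: the stochastic integral.} By \eqref{Ubound}, $E|U(t,y)|^{3/2}\le C\min(1,|\xi y|^{-3/2})$. So $U(t,x-B(t))$ has $\mathbb L^{3/2}$ norm at most $C\xi^{-2/3}$. By H\"older's inequality and \eqref{Zbound}, the contribution of the last term of \eqref{ito} is at most
\[
C\xi\int_{-R}^R\dd t\int\dd x\,E\big[|Z_t(x)|\,|U(t,x-B(t))|\big]\le C\xi\cdot\xi^{-1/2}\cdot\xi^{-2/3}\longrightarrow0 .
\]

\emph{Step 3: the bracket.} A change of variables gives
\[
E\Big[Y\int\varphi(x)\,\xi A(x)\,\dd x\Big]=\int_{-R}^R\dd t\int\dd y\ E\big[Y\varphi(B(t)+y/\xi)\,|U(t,y/\xi)|^2\big].
\]
By \eqref{Ubound}, the integrand is dominated by $C\min(1,y^{-2})$. For fixed $t$ and $y$ we have
\[
|U(t,y/\xi)|^2=\iint w_\xi(t+y^2u/\xi^2)\,\overline{w_\xi(t+y^2u'/\xi^2)}\,\rho(\dd u)\rho(\dd u').
\]
By the continuity of $g$ and Lemma \ref{stable} applied to $B_2$, this converges, against bounded random variables, to
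\[
\chi(g(t))^2\iint\exp\big(-2\widetilde Q(t)y^2|u-u'|\big)\rho(\dd u)\rho(\dd u')
\]
times the truncating indicator. The integral of this limit over $y$ is
\[
\psi(t)\sqrt{\pi/2}\iint|u-u'|^{-1/2}\rho(\dd u)\rho(\dd u')=\psi(t).
\]
Here the double integral equals $(2\pi)^{-1/2}\int|z|^{-1/2}e^{-2\sqrt{|z|}}\dd z=\sqrt{2/\pi}$, because the characteristic function of $\rho$ has modulus $e^{-\sqrt{|z|}}$. The contribution of $\xi A$ therefore tends to
\[
E\Big[Y\int\varphi(B(t))\psi(t)\,\dd t\Big]=E\Big[Y\int\varphi(x)\,\cL\psi(x)\,\dd x\Big].
\]
This proves \eqref{weak}.
\end{proof}

\subsection{Reversal and the semimartingale property}

We use two facts from \cite{CK14}. First, let $X_1,X_2,\dots$ be i.i.d.\ with density $L$, given $L$. Then for distinct nonzero $x_1,\dots,x_p$, the vector $(W_n(x_i))_{i\le p}$ converges in distribution to $(X_i)_{i\le p}$. Second, $X_1$ has density $e^{-2|x|}$. In particular $E[L(c)]=e^{-2|c|}$, and we can define a probability measure $P_c\ll P$ by $\dd P_c=e^{2|c|}L(c)\,\dd P$.

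\begin{lemma}\label{reversal}
For every $c\in\R$, the processes $L$ and $L(c-\cdot)$ have the same law under $P_c$.
\end{lemma}

\begin{proof}
The process $W_n$ is symmetric and has stationary increments. So the vector
\[
\big(W_n(x_1),\,W_n(x_1)-W_n(x_2),\,\dots,\,W_n(x_1)-W_n(x_p)\big)
\]
has the law of $(W_n(-x_1),W_n(x_2-x_1),\dots,W_n(x_p-x_1))$. In the limit, $(X_1,X_1-X_2,X_1-X_3,\dots)$ has the law of $(X_1,X_2,X_3,\dots)$. Taking empirical measures, we see that $(X_1,L(X_1-\cdot))$ has the law of $(X_1,L)$. Hence, for $F$ bounded and continuous for the uniform norm,
\[
E[L(c)F(L(c-\cdot))]=E[L(c)F(L)]
\]
for almost every $c$. Both sides are continuous in $c$, since $E\|L\|_\infty<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noRK}(ii)]
Suppose that $L$ is a semimartingale on $[a,b]$, and put $c=a+b$. The semimartingale property survives an absolutely continuous change of measure, and also the passage to the natural filtration (Stricker's theorem); see \cite[Section II.2]{Pro04}. So $L$ is a semimartingale on $[a,b]$ in its own filtration under $P_c$. By Lemma \ref{reversal}, so is $\check L=L(c-\cdot)$.

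Let $H$ be a continuous process that vanishes outside a fixed compact subset of $(a,b)$, with $H(x)$ measurable for $\mathcal G_x$ for every $x$. Put $\check H=H(c-\cdot)$. By Lemma \ref{germ}, $H$ is adapted to the filtration of $L$, and $\check H$ to that of $\check L$. A change of variables gives
\[
\frac1h\int\Delta_hH\,\Delta_hL\,\dd x=-\frac1h\int H\,\Delta_hL\,\dd x-\frac1h\int\check H\,\Delta_h\check L\,\dd x .
\]
For small $h$, the stochastic Fubini theorem shows that $h^{-1}\int H\Delta_hL\,\dd x$ is the It\^o integral of $y\mapsto h^{-1}\int_{y-h}^yH$ against $L$. The same holds for the reversed term. Letting $h\to0$ we obtain the forward--backward identity, familiar from \cite{RV93,FPS95},
\[
[H,L]=-\int_a^bH\,\dd L-\int_a^b\check H\,\dd\check L
\]
as a limit in $P_c$-probability. By the continuity of stochastic integrals, for any sequence $H_m$ of such processes and constants $\delta_m\to0$,
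\begin{equation}\label{continuity}
\sup|H_m|\le\delta_m\quad\Longrightarrow\quad[H_m,L]\to0\ \text{ in $P_c$-probability.}
\end{equation}

We now contradict \eqref{continuity}. Choose $\chi$ such that $\chi(g)$ is not identically zero with positive probability, and let $S_n,\Gamma_n$ be given by Proposition \ref{key}. By Lemma \ref{germ}, $S_n(x)$ is $\mathcal G_x$-measurable. Passing to a subsequence, we see that $\cL_1\psi(x)$ is $\mathcal G_x$-measurable for almost every $x$. As $\cL_1\psi$ is continuous, it is adapted on $(a,b)$ to both the forward and the backward filtration, and this is all that the derivation of \eqref{continuity} used.

Fix a nonzero smooth function $\varphi$ with values in $[0,1]$ and compact support in $(a,b)$. For $\delta>0$ set
\[
H_{n,\delta}=\delta\,\varphi\,\tanh\Big(\frac{S_n-\cL_1\psi}\delta\Big),
\]
so that $|H_{n,\delta}|\le\delta$. Apply the chain rule \eqref{chain} to the real and imaginary parts of the weights $w_{\xi_j}$ and to $\psi$. The quadratic term $S_n$ contributes $8\Gamma_n$, while the linear term $\cL_1\psi$ contributes only $4\cL_1(g\psi)$:
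\[
[H_{n,\delta},L]=\int\varphi\,\cosh^{-2}\Big(\frac{S_n-\cL_1\psi}\delta\Big)\big(8\Gamma_n-4\cL_1(g\psi)\big)\,\dd x .
\]
By Proposition \ref{key}, for fixed $\delta$ this converges in probability, as $n\to\infty$, to
\[
D:=4\int\varphi\,\cL_1(g\psi)\,\dd x=4\int\varphi(B_1(t))\,g(t)\psi(t)\,\dd t .
\]
The limit does not depend on $\delta$. So we can choose $n_m$ such that $[H_{n_m,1/m},L]\to D$ in probability, under $P$ and hence under $P_c$. By \eqref{continuity}, $D=0$ almost surely on the event $\{L(c)>0\}$.

However, with positive probability there is a time interval on which $g\psi>0$. Given $(f,B_2)$, there is a positive probability that during this interval $B_1$ crosses the level $c$ and visits $\{\varphi>0\}$. Then $L(c)>0$ and $D>0$. This contradiction completes the proof.
\end{proof}

\section{Comments}\label{comments}

\paragraph{Finitely many iterations.}
The proofs of Theorems \ref{main}(ii) and \ref{noRK}(i) use only that $g$ is a compactly supported probability density in $C^{1/3}$, independent of $B_1$. They therefore apply to $L_n$ for every $n\ge2$, with $g=\cL_2\cdots\cL_n\one_{[0,1]}$. For $n\ge3$, the proof of Theorem \ref{noRK}(ii) shows that $L_n$ is not a semimartingale on any interval $[-b,b]$. One replaces Lemma \ref{reversal} by the fact that $L_n(-\cdot)$ has the law of $L_n$. There is no conflict with Perkins' theorem for $n=1$: the weight is then an indicator, and repeated covariations give back $L_1$ and nothing else.

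\paragraph{The almost sure rate.}
The rate in Theorem \ref{main}(i) is sharp in mean square, and \eqref{exactrate} gives the constant for the $\mathbb L^2$ norm. By the Borel--Cantelli lemma, $\|L_n-L\|_{C^\alpha}=o(n2^{-n/2})$ almost surely. We do not know the exact almost sure exponent. Since $L_n-L$ is obtained by applying a product of independent random operators, it may well be strictly better.

\paragraph{What does the germ know?}
By Lemma \ref{germ} and Proposition \ref{key}, the germ of $L$ at $x$ determines the image of $\ell^x$ under $g$ on $(0,\infty)$, and even some information on the volatility $\widetilde Q$ of $g$ along the level set. Does $L$ determine $g$ and the restriction of $B_1$ to the support of $g$, up to translation and reversal of time? Are the two sides of $x$ conditionally independent given the whole germ at $x$? A positive answer to the second question would be an infinite-dimensional substitute for the Ray--Knight theorem.

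\begin{thebibliography}{CCFR96}

\bibitem[BK95]{BK95} K.~Burdzy and D.~Khoshnevisan. The level sets of iterated Brownian motion. \emph{S\'eminaire de Probabilit\'es XXIX}, 231--236, 1995.

\bibitem[Bur93]{Bur93} K.~Burdzy. Some path properties of iterated Brownian motion. \emph{Seminar on Stochastic Processes, 1992}, 67--87. Birkh\"auser, 1993.

\bibitem[CC21]{CC21} J.~Casse and N.~Curien. Iterated Brownian motion ad libitum is not the pseudo-arc. arXiv:2101.12489.

\bibitem[CCFR96]{CCFR96} E.~Cs\'aki, M.~Cs\"org\H{o}, A.~F\"oldes and P.~R\'ev\'esz. The local time of iterated Brownian motion. \emph{J. Theoret. Probab.} 9, 1996.

\bibitem[CK14]{CK14} N.~Curien and T.~Konstantopoulos. Iterating Brownian motions, ad libitum. \emph{J. Theoret. Probab.} 27:433--448, 2014. arXiv:1112.3776.

\bibitem[CM16]{CM16} J.~Casse and J.-F.~Marckert. Processes iterated ad libitum. \emph{Stochastic Process. Appl.} 126, 2016. arXiv:1504.06433.

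\bibitem[DF99]{DF99} P.~Diaconis and D.~Freedman. Iterated random functions. \emph{SIAM Rev.} 41, 1999.

\bibitem[FPS95]{FPS95} H.~F\"ollmer, P.~Protter and A.~N.~Shiryayev. Quadratic covariation and an extension of It\^o's formula. \emph{Bernoulli} 1, 1995.

\bibitem[HN09]{HN09} Y.~Hu and D.~Nualart. Stochastic integral representation of the $L^2$ modulus of Brownian local time and a central limit theorem. \emph{Electron. Commun. Probab.} 14:529--539, 2009.

\bibitem[KS20]{KS20} V.~Kiss and S.~Solecki. Random continuum and Brownian motion. arXiv:2004.01367.

\bibitem[McK62]{McK62} H.~P.~McKean. A H\"older condition for Brownian local time. \emph{J. Math. Kyoto Univ.} 1, 1962.

\bibitem[Per82]{Per82} E.~Perkins. Local time is a semimartingale. \emph{Z. Wahrsch. Verw. Gebiete} 60, 1982.

\bibitem[Pro04]{Pro04} P.~Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.

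\bibitem[Ray63]{Ray63} D.~Ray. Sojourn times of diffusion processes. \emph{Illinois J. Math.} 7, 1963.

\bibitem[RV93]{RV93} F.~Russo and P.~Vallois. Forward, backward and symmetric stochastic integration. \emph{Probab. Theory Related Fields} 97, 1993.

\bibitem[RW94]{RW94} L.~C.~G.~Rogers and J.~B.~Walsh. The exact $4/3$-variation of a process arising from Brownian motion. \emph{Stochastics Stochastics Rep.} 51, 1994.

\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem[Xia98]{Xia98} Y.~Xiao. Local times and related properties of multidimensional iterated Brownian motion. \emph{J. Theoret. Probab.} 11, 1998.

\bibitem[Yor83]{Yor83} M.~Yor. Le drap brownien comme limite en loi de temps locaux lin\'eaires. \emph{S\'eminaire de Probabilit\'es XVII}, 1983.

\end{thebibliography}

\end{document}
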